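\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

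\title[Well-posedness for fractional Kohn-Sham equations]{Well-posedness for time-dependent fractional Kohn-Sham equations down to the threshold $s=\frac{3-\sqrt3}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-dependent Kohn-Sham equations on $\R^3$ with kinetic energy $(1-\Delta)^s$, singular external and Hartree potentials, and arbitrary energy subcritical pure-power exchange terms. Let $s_*=\frac{3-\sqrt3}{2}\approx0.634$. For $s\in(s_*,\frac32)$ we prove that weak $H^s$ solutions are unique, conserve the energy, and depend H\"older continuously on their data, uniformly on bounded sets. No symmetry and no auxiliary space-time bound is assumed. For $s<s_*$ we show that uniform continuity fails, for every subcritical power and either sign of the coupling. Well-posedness was known for $s\ge1$ and, for a single orbital without potentials, for $s>\frac34$.
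\end{abstract}

\maketitle

\section{Introduction}

Density Functional Theory describes interacting electrons through their one-body density $\rho$. In the scheme of Kohn and Sham \cite{KS}, and in its time-dependent version \cite{RG}, this density is produced by a family of orbitals moving in a common effective potential. The potential contains the field of the nuclei, the mean field of the electrons, and an exchange-correlation correction. In the simplest local approximation the correction is a multiple of $\rho^{1/3}$, so it is not smooth where the density vanishes.

Breteaux, Fantechi and Faupin \cite{BFF} studied these equations with the kinetic energy $(1-\Delta)^s$. They constructed weak solutions of finite energy for all $s\in(0,\frac32)$ and proved well-posedness for $s\ge1$. For $s<1$ the Strichartz estimates lose derivatives, which a rough exchange term cannot absorb, and uniqueness was left open \cite[Section 6.2]{BFF}. In this paper we prove well-posedness for all
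\[
s>s_*:=\frac{3-\sqrt3}{2},
\]
and we show that the stability estimate behind this result is false for every $s<s_*$.

\subsection{The equations}

For a sequence of orbitals $\bpsi=(\psi_k)_{k\in\mathbb N}$ on $\R^3$, with density $\rho_{\bpsi}=\sum_k|\psi_k|^2$, we consider
\begin{equation}\label{eq:KS}
i\partial_t\bpsi=(1-\Delta)^s\bpsi+\bg(\bpsi),\qquad
\bg(\bpsi)=\Big(\sum_{j=1}^m\mu_j\rho_{\bpsi}^{\alpha_j}+w*\rho_{\bpsi}+V\Big)\bpsi .
\end{equation}
The associated energy is $\mathcal E(\bpsi)=\frac12\sum_k\|\psi_k\|_{H^s}^2+\mathscr G(\bpsi)$, where
\[
\mathscr G(\bpsi)=\int_{\R^3}\Big(\sum_{j=1}^m\frac{\mu_j}{2(\alpha_j+1)}\rho_{\bpsi}^{\alpha_j}+\frac14\,w*\rho_{\bpsi}+\frac12V\Big)\rho_{\bpsi}\diff x .
\]

\subsection{Notations}

Bold letters denote sequences, which we regard as $\ell^2$-valued functions. Thus $|\bu|=\rho_{\bu}^{1/2}$ and $\|\bu\|_{L^r}=\||\bu|\|_{L^r}$. We write $H^\sigma$ both for the scalar Sobolev space and for $\ell^2(H^\sigma)$. We set
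\[
L=(1-\Delta)^s,\qquad\omega(\xi)=\langle\xi\rangle^{2s},\qquad 2^*_s=\frac6{3-2s},\qquad p_s=\frac{4s}{3-2s}.
\]
The number $s_*$ enters through the equivalence
\begin{equation}\label{eq:threshold}
s>s_*\iff 4(1-s)<p_s,\qquad\text{for }0<s<\tfrac32 .
\end{equation}

For $N\in\{1,2,4,\dots\}$, the $P_N$ are the usual smooth, radial, inhomogeneous Littlewood-Paley projections. The symbol of $P_{\le N}=\sum_{M\le N}P_M$ is supported in the closed ball $B(0,2N)$, and $P_{>N}=1-P_{\le N}$. Fourier supports always refer to the space variable. The letter $J$ denotes a compact time interval of length $|J|\le1$. For a weight $W\ge0$ on $\R^3$ we put $\|\bff\|_W=\|W^{1/2}\bff\|_{L^2}$.

The letter $\delta$ denotes a positive exponent which depends only on $s$ and $\bg$, and which may decrease from line to line. Implicit constants may depend on $s$, on $\bg$, on fixed exponents, and on the bound $R$ for the $H^s$ norms under consideration. They never depend on frequencies or on $J$.

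\subsection{Assumptions}

We use the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\mu_j\in\R$ and $0<\alpha_j<\frac{2s}{3-2s}$ for all $j$.
\item\label{A2} $w$ is real and even. If $s\le\frac34$, then $w\in L^q+L^\infty$ for some $q>\frac3{4s}$. If $s>\frac34$, then $w$ is the sum of a finite measure and a bounded function.
\item\label{A3} $V$ is real and $V\in L^q+L^\infty$ for some $q>\frac3{2s}$.
\item\label{A4} If $s<\frac34$, then $|V|\le C+|\cdot|^{-a}*\mathfrak m$ for some $a\in(0,2s)$ and some finite positive measure $\mathfrak m$.
\item\label{A5} For each $j$, either $\mu_j\ge0$ or $\alpha_j<\frac{2s}3$. The negative part of $w$ belongs to $L^q+L^\infty$ for some $q>\frac3{2s}$.
\end{enumerate}
Conditions \ref{A1}--\ref{A3} are those under which \cite{BFF} gives local existence for \eqref{eq:KS}, and \ref{A5} is the condition given there for global existence. The only new condition is \ref{A4}. It is void for $s\ge\frac34$, and for $s>\frac12$ it allows the Coulomb potential of any finite distribution of charge.

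\subsection{Main results}

\begin{definition}
A weak solution on an interval $I$ is a function $\bpsi\in L^\infty(I;H^s)\cap W^{1,\infty}(I;H^{-s})$ which satisfies \eqref{eq:KS} in $H^{-s}$ for almost every $t$. A strong solution is a solution in $\mathscr C(I;H^s)\cap\mathscr C^1(I;H^{-s})$.
\end{definition}

A weak solution is continuous in $H^\sigma$ for $\sigma<s$, weakly continuous in $H^s$, and satisfies Duhamel's formula. We take the existence of weak solutions from \cite[Proposition 1.3, Theorems 1.5 and 1.6]{BFF}.

\begin{theorem}[Breteaux, Fantechi, Faupin]\label{thm:BFF}
Let $s\in(0,\frac32)$ and assume \ref{A1}--\ref{A3}. For each $R>0$ there is $T(R)>0$ such that every $\bphi$ with $\|\bphi\|_{H^s}\le R$ is the value at $t=0$ of a weak solution $\bpsi$ on $(-T(R),T(R))$. This solution is bounded by $2R$ in $H^s$, conserves each $\|\psi_k\|_{L^2}$, and satisfies $\mathcal E(\bpsi(t))\le\mathcal E(\bphi)$ for almost every $t$. If \ref{A5} also holds, there is a weak solution on $\R$ with datum $\bphi$.
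\end{theorem}

Our main estimate applies to all weak solutions, however they were obtained.

\begin{theorem}\label{thm:stability}
Let $s\in(s_*,\frac32)$ and assume \ref{A1}--\ref{A4}. There is $\theta\in(0,1]$, and for each $R>0$ there is $C>0$, with the following property. If $\bu$ and $\bv$ are weak solutions on $[0,T]$, both bounded by $R$ in $H^s$, then for all $t\in[0,T]$,
\begin{align}
\|\bu(t)-\bv(t)\|_{L^2}&\le Ce^{CT}\|\bu(0)-\bv(0)\|_{L^2},\label{eq:lip}\\
\|\bu(t)-\bv(t)\|_{H^s}&\le Ce^{CT}\|\bu(0)-\bv(0)\|_{H^s}^\theta.\label{eq:holder}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:wp}
Let $s\in(s_*,\frac32)$ and assume \ref{A1}--\ref{A4}. Every $\bphi\in H^s$ is the datum of a strong solution $\bpsi$ on a maximal open interval $I_{\max}(\bphi)\ni0$. Moreover:
\begin{enumerate}[label=\roman*)]
\item Every weak solution with datum $\bphi$ is a restriction of $\bpsi$.
\item The energy and all the norms $\|\psi_k\|_{L^2}$ are conserved.
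\item $\|\bpsi(t)\|_{H^s}\to\infty$ at any finite endpoint of $I_{\max}(\bphi)$.
\item For each compact interval $I\ni0$, the set of $\bphi$ with $I\subset I_{\max}(\bphi)$ is open in $H^s$. On this set the map $\bphi\mapsto\bpsi\in\mathscr C(I;H^s)$ is locally H\"older continuous.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:global}
If \ref{A5} also holds, then $I_{\max}(\bphi)=\R$ for all $\bphi\in H^s$. In particular, the Kohn-Sham equations with finitely many Coulomb nuclei, Coulomb repulsion and exchange potential $\mu\rho^{1/3}$, $\mu\in\R$, are globally well-posed in $H^s$ for all $s\in(s_*,\frac32)$.
\end{corollary}

The next theorem shows that $s_*$ cannot be lowered in Theorem \ref{thm:stability}, even if the power $\theta$ is replaced by an arbitrary modulus of continuity.

\begin{theorem}\label{thm:sharp}
Let $s\in(0,s_*)$ and $\bg(\bpsi)=\mu\rho_{\bpsi}^\alpha\bpsi$, with $\mu\in\R\setminus\{0\}$ and $0<\alpha<\frac{2s}{3-2s}$. For every $R>0$ and every sufficiently small $T>0$, there are weak solutions $\bpsi_n$, $\bpsi_n'$ on $[0,T]$, bounded by $R$ in $H^s$, such that
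\[
\lim_{n\to\infty}\|\bpsi_n(0)-\bpsi_n'(0)\|_{H^s}=0,\qquad\inf_n\|\bpsi_n(T)-\bpsi_n'(T)\|_{H^s}>0 .
\]
These solutions have smooth data and at most two non-zero orbitals.
\end{theorem}

We do not treat the endpoint $s=s_*$. Theorem \ref{thm:sharp} does not exclude uniqueness below $s_*$, and we leave that question open, in particular for $s=\frac12$.

\subsection{Comparison with the literature}

For $s=1$, the Cauchy problem for Kohn-Sham equations was studied in \cite{Jerome,PS}, among others. The closest work is \cite[Theorem 1.8]{BFF}, which gives well-posedness for $s\ge1$ and $\alpha_j<2$, with continuous dependence. Theorem \ref{thm:wp} lowers $s$ to $s_*$, removes the condition $\alpha_j<2$, and makes the dependence quantitative. The results of \cite{BFF} are formulated for abstract classes of non-linearities. For $s\ge1$ we obtain uniqueness in the largest of them (Remark \ref{rmk:abstract}), whereas for $s<1$ we use the structure of \eqref{eq:KS}.

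For the scalar equation $i\partial_tu=(-\Delta)^su\pm|u|^{2\alpha}u$ on $\R^3$ with $\frac12<s<1$, Hong and Sire \cite{HS} and Dinh \cite{Dinh1} proved local well-posedness in $H^\sigma$ for $\sigma>\frac32-\frac{s}{\max\{\alpha,1\}}$. Uniqueness holds there among solutions with an additional $L^p_tL^\infty_x$ bound; see \cite[Proposition 3.1]{Dinh2}. This reaches the energy space only if $s>\frac34$, however small $\alpha$ is. The recent work \cite{Wang} on the cubic equation also concerns $s>\frac34$ in dimension $3$. For power non-linearities and $s\le\frac34$, the energy space results we know of need either radial symmetry, which allows $s\ge\frac35$ \cite{GW,Dinh2}, or a coupling coefficient that decays at infinity \cite{CHHO}. To our knowledge, Theorem \ref{thm:wp} is therefore new for $s_*<s\le\frac34$ even for one orbital and $V=w=0$.

Our proof shows that the effective potential of any weak solution is a smooth perturbation of $L$ in the sense of Kato \cite{Kato66,KY}. There are two main steps.

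The first is Proposition \ref{prop:key}, a bound for $\iint|\bv|^p|e^{-itL}f|^2$ which costs no derivative of $f$. For $p=2$ it is the fractional form of Bourgain's bilinear estimate \cite{Bourgain} (see \cite{Wang}), and it leads again to $s>\frac34$. The improvement comes from taking $p<2$. We use lateral norms, as in \cite{BIKT}, but in a frame that travels with the faster wave.

The second step is an induction on time scales, which makes this bound available for arbitrary weak solutions. It relies on the atomic spaces of Koch and Tataru \cite{KTa,HHK}, on frequency-dependent time intervals as in \cite{BGT,KTz1}, and on Kato's idea \cite{Kato87} of differentiating in time rather than in space.

For $s<\frac35$, Theorem \ref{thm:sharp} is an adaptation of the small dispersion method of Christ, Colliander and Tao \cite{CCT}, with the pseudo-Galilean transformation used in \cite{HS}. For $\frac35\le s<s_*$ that construction does not apply, and we let a slow orbital shift the phase of a fast one. A low-high interaction was used to disprove uniform continuity for the Benjamin-Ono equation in \cite{KTz2}.

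\subsection{Outline of the article}

Section \ref{sec:prelim} sets up the linear tools. Section \ref{sec:smoothing} contains the smoothing estimates for the three interaction terms, and Section \ref{sec:apriori} extends them to weak solutions. Theorems \ref{thm:stability} and \ref{thm:wp} and Corollary \ref{cor:global} are proved in Section \ref{sec:wp}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminary estimates}\label{sec:prelim}

In this section $s\in(\frac12,\frac32)$. We first recall a space of superpositions of free waves, and then introduce the quantity by which we measure potentials.

\subsection{Step waves}

A \emph{step wave} on $J$ is a finite sum $\sum_k\mathbf 1_{J_k}(t)e^{-itL}\bff_k$, where the $J_k\subset J$ are disjoint intervals. Its \emph{size} is $(\sum_k\|\bff_k\|_{L^2}^2)^{1/2}$. Let $\|\bv\|_{U(J)}$ be the infimum of the sum of the sizes, over all representations of $\bv$, for almost every $t$, as a series of step waves. This is the atomic space $U^2$ of \cite{KTa,HHK}. It is a Banach space, and $\|\bv\|_{L^\infty(J;L^2)}\le\|\bv\|_{U(J)}$.

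A Fourier multiplier acts on $U(J)$ with norm at most the supremum of its symbol. In particular, if $\bv$ has Fourier support in a given set, the step waves may be chosen with Fourier support in that set.

If $J$ is divided into finitely many intervals $J_k$, then
\begin{equation}\label{eq:glue}
\|\bv\|_{U(J)}^2\le\sum_k\|\bv\|_{U(J_k)}^2 .
\end{equation}
To see this, write each restriction as an average of step waves of equal size, concatenate them, and average with respect to the product of the probability weights.

Suppose a norm satisfies $\|\bv\|^2\le\sum_k\|\mathbf 1_{J_k}\bv\|^2$ for all partitions of $J$. Then a bound $\|e^{-itL}\bff\|\le C\|\bff\|_{L^2}$ implies $\|\bv\|\le C\|\bv\|_{U(J)}$. We call this \emph{transference}. We use it for $L^a_tL^r_x$ with $a\ge2$, for weighted $L^2$ norms, and for $L^2$ norms on hyperplanes of space-time. Scalar estimates in these norms extend to sequences by Minkowski's inequality, because all exponents are at least $2$.

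The Hessian of $\omega$ has the eigenvalues $2s\langle\xi\rangle^{2s-2}$ and $2s\langle\xi\rangle^{2s-4}(1+(2s-1)|\xi|^2)$. Both are comparable to $\langle\xi\rangle^{2s-2}$. By stationary phase, $e^{-itL}P_N$ maps $L^1$ to $L^\infty$ with norm $O(N^{3-3s}|t|^{-3/2})$. The theorem of Keel and Tao \cite{KeelTao}, Bernstein's inequality and transference then give the Strichartz estimates
\begin{equation}\label{eq:str}
\|P_N\bv\|_{L^a(J;L^r)}\lesssim N^{\frac32-\frac3r-\frac{2s}a}\|P_N\bv\|_{U(J)},\qquad a,r\in[2,\infty],\quad\frac2a+\frac3r\le\frac32 .
\end{equation}
When the power of $N$ is positive, dyadic summation allows us to replace $P_N\bv$ by any function with Fourier support in $B(0,CN)$.

\subsection{Smoothing constants}

For a measurable $W\ge0$ on $J\times\R^3$ and $1\le N\le\infty$, let
\[
\K_N(W;J)=\sup\Big\{\int_J\!\int_{\R^3}W|e^{-itL}f|^2\diff x\diff t\ :\ \|f\|_{L^2}\le1,\ \operatorname{supp}\hat f\subset B(0,2N)\Big\}.
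\]
We write $\K=\K_\infty$. By Fatou's lemma, $\K=\sup_{N<\infty}\K_N$. The supremum is the same for scalar and for $\ell^2$-valued $f$. It is subadditive in $W$ and in $J$, and invariant under space translations of $W$ and under simultaneous time translations of $W$ and $J$. Translation invariance and H\"older's inequality give
\begin{equation}\label{eq:Kprop}
\K_N(\mathfrak m*W;J)\le\mathfrak m(\R^3)\,\K_N(W;J),\qquad\K_N(W^\vartheta;J)\le|J|^{1-\vartheta}\K_N(W;J)^\vartheta
\end{equation}
for positive measures $\mathfrak m$ and $0<\vartheta<1$. For $p\ge1$, the map $\bv\mapsto\K_N(|\bv|^p;J)^{1/p}$ is a supremum of weighted $L^p$ norms. It therefore satisfies the triangle inequality, also for series.

\begin{lemma}\label{lem:U}
Let $J=[t_0,t_1]$, $\vartheta>0$ and $b\in L^2(J)$. Suppose that $\bz:J\to L^2$ satisfies
\[
\|e^{it'L}\bz(t')-e^{itL}\bz(t)\|_{L^2}\le(t'-t)^\vartheta\|b\|_{L^2(t,t')}\qquad\text{for }t_0\le t<t'\le t_1 .
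\]
Then $\|\bz\|_{U(J)}\le\|\bz(t_0)\|_{L^2}+C_\vartheta|J|^\vartheta\|b\|_{L^2(J)}$.
\end{lemma}

\begin{proof}
Divide $J$ into $2^n$ equal intervals. Let $\bz_n$ be the step wave on this partition which agrees with $\bz$ at the left endpoints. Then $\bz_n\to\bz$ uniformly in $L^2$. The size of $\bz_0$ is $\|\bz(t_0)\|_{L^2}$, and $\bz_{n+1}-\bz_n$ is a step wave of size at most $(2^{-n}|J|)^\vartheta\|b\|_{L^2(J)}$. Summing over $n$ gives the result.
\end{proof}

\begin{lemma}\label{lem:duhamel}
Let $J=[t_0,t_1]$ and $1\le N\le\infty$. Assume that $\K_N(W;J')\le\kappa|J'|^\delta$ for all $J'\subset J$. Let $\bz$ be given by Duhamel's formula for $(i\partial_t-L)\bz=\bG$, where $\bz(t_0)\in L^2$, $\bG\in L^1(J;H^{-s})$, and
\[
|\langle\bG(t),\bff\rangle|\le b(t)\|\bff\|_{W(t)}\qquad\text{for all }\bff\in H^s .
\]
If $\Pi$ is a Fourier multiplier whose symbol is bounded by $1$ and supported in $B(0,2N)$, then
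\begin{align*}
\|\Pi\bz\|_{U(J)}&\le\|\Pi\bz(t_0)\|_{L^2}+C\kappa^{1/2}|J|^{\delta/2}\|b\|_{L^2(J)},\\
\|W^{1/2}\Pi\bz\|_{L^2(J;L^2)}&\le\kappa^{1/2}|J|^{\delta/2}\|\Pi\bz\|_{U(J)}.
\end{align*}
\end{lemma}

\begin{proof}
By duality and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:dual}
\Big\|\int_t^{t'}e^{i\tau L}\Pi\bG(\tau)\diff\tau\Big\|_{L^2}\le\K_N(W;[t,t'])^{1/2}\|b\|_{L^2(t,t')} .
\end{equation}
Lemma \ref{lem:U} gives the first estimate. The second is transference.
\end{proof}

\section{Smoothing estimates for the interaction terms}\label{sec:smoothing}

We now bound the smoothing constants of the three potentials in \eqref{eq:KS}. In Subsections \ref{ss:power}--\ref{ss:ext} we assume $\frac12<s<1$. The simpler case $s\ge1$ is treated in Subsection \ref{ss:large}.

\subsection{Local pure power non-linearity}\label{ss:power}

\begin{prop}\label{prop:key}
Let $\frac43<p\le2$ and $p\ge4(1-s)$. There is $C_0>0$ such that the following holds for all $M\ge1$ and $\xi_0\in\R^3$. If $\bv\in U(J)$ has Fourier support in $B(\xi_0,M)$, and $\hat f$ is supported in $\{|\xi|\ge C_0(|\xi_0|+M)\}$, then
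\begin{equation}\label{eq:key}
\int_J\!\int_{\R^3}|\bv|^p|e^{-itL}f|^2\diff x\diff t\lesssim M^{\frac{3p}2-2s}\|\bv\|_{U(J)}^p\|f\|_{L^2}^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix a real $\chi\in\mathscr C_c^\infty$, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$.

\emph{Step 1: reduction to one cube.} The function $k=\langle\cdot\rangle^{-4}*|\check\chi|^2$ is integrable, satisfies $k\gtrsim\langle x\rangle^{-4}$, and has Fourier support in $B(0,4)$. The multiplier $\chi((\xi-\xi_0)/M)$ leaves $\bv$ unchanged, so Jensen's inequality gives
\[
|\bv|^p\lesssim W:=M^3k(M\cdot)*|\bv|^p .
\]
The function $W$ is bounded and has Fourier support in $B(0,4M)$. Write $f=\sum_Qf_Q$ according to a tiling of frequency space by cubes of side $M$. Cubes at distance greater than $4M$ are orthogonal for the weight $W$. Hence
\[
\iint W|e^{-itL}f|^2\lesssim\sum_Q\iint W|e^{-itL}f_Q|^2 .
\]
Up to a constant, $W$ is an average of translates of $|\bv|^p$. It is therefore enough to prove \eqref{eq:key} for $f=f_Q$. After a rotation, $\hat f$ is then supported in $B(Ne_1,M)$, with $N\ge(C_0-1)(|\xi_0|+M)$.

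\emph{Step 2: the moving frame.} On $B(Ne_1,2M)$ we have $|\nabla\omega-\nabla\omega(Ne_1)|\le C_1MN^{2s-2}$, where $C_1$ depends only on $s$. Set
\[
c=\partial_1\omega(Ne_1)-2C_1MN^{2s-2}.
\]
If $C_0$ is large, then $c\sim N^{2s-1}$, and $|\nabla\omega|\le c/2$ on $B(\xi_0,M)$. We use the coordinates $y=(y_1,y')=x-cte_1$, and denote by $\tilde\bv$ and $\tilde\phi$ the functions $\bv$ and $e^{-itL}f$ in these coordinates.

In this frame the dispersion relation is $\omega(\xi)-c\xi_1$. Its $\xi_1$-derivative is at most $-c/2$ on $B(\xi_0,M)$. For a free wave we change variables from $\xi_1$ to $\omega(\xi)-c\xi_1$ and apply Plancherel's theorem in $(t,y')$. After transference this gives
\begin{equation}\label{eq:lat1}
\sup_{y_1}\|\tilde\bv\|_{L^2_{t,y'}}\lesssim c^{-1/2}\|\bv\|_{U(J)} .
\end{equation}

\emph{Step 3: a lateral estimate for the fast wave.} Let $\tau_0=M^{-2}N^{2-2s}$ and
\[
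\Omega(\eta)=\tau_0\big(\omega(Ne_1+M\eta)-\omega(Ne_1)-cM\eta_1\big),\qquad|\eta|\le2 .
\]
Uniformly in $M$ and $N$, every derivative of $\Omega$ is bounded and the Hessian of $\Omega$ is positive definite. By the choice of $c$ we also have $C_1\le\partial_1\Omega\le3C_1$. With $D=-i\nabla$ and $SF=e^{-it\Omega(D)}\chi(D)F$,
\[
|\tilde\phi(t,y)|=|(SF)(t/\tau_0,My)|\qquad\text{for some $F$ with }\|F\|_{L^2}=M^{3/2}\|f\|_{L^2}.
\]

The operator $SS^*$ is the space-time convolution with
\[
\Gamma(t,y)=(2\pi)^{-3}\int e^{i(y\cdot\eta-t\Omega(\eta))}\chi(\eta)^2\diff\eta .
\]
Stationary phase, and integration by parts for $|y|\gg|t|$, give $|\Gamma|\lesssim(1+|t|+|y|)^{-3/2}$. Fix $y_1$ and consider convolution with $\Gamma(\cdot,y_1,\cdot)$ in the variables $(t,y')$. It maps $L^1$ to $L^\infty$ with norm $O(\langle y_1\rangle^{-3/2})$. It is bounded on $L^2$ uniformly in $y_1$, because the change of variables $\eta_1\mapsto\Omega(\eta)$ shows that its symbol has modulus $\chi^2/\partial_1\Omega$.

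Define $r\in(6,\infty]$ by $\frac2r=1-\frac p2$. By interpolation, this convolution maps $L^{r'}$ to $L^r$ with norm $O(\langle y_1\rangle^{-3p/4})$. That bound is integrable in $y_1$ since $p>\frac43$. By Young's inequality, $SS^*$ maps $L^2_{y_1}L^{r'}_{t,y'}$ to $L^2_{y_1}L^r_{t,y'}$. Hence $S$ maps $L^2$ to $L^2_{y_1}L^r_{t,y'}$, and undoing the scaling gives
\begin{equation}\label{eq:lat2}
\|\tilde\phi\|_{L^2_{y_1}L^r_{t,y'}}^2\lesssim M^2(\tau_0M^{-2})^{1-\frac p2}\|f\|_{L^2}^2=M^{2p-2}N^{(1-s)(2-p)}\|f\|_{L^2}^2 .
\end{equation}

\emph{Step 4: conclusion.} By H\"older's inequality in $(t,y')$, together with \eqref{eq:lat1} and \eqref{eq:lat2},
\[
\iint|\tilde\bv|^p|\tilde\phi|^2\lesssim M^{2p-2}N^{2-2s-\frac p2}\|\bv\|_{U(J)}^p\|f\|_{L^2}^2 .
\]
The exponent of $N$ is non-positive because $p\ge4(1-s)$. Since $N\ge M$, we obtain \eqref{eq:key}.
\end{proof}

The remaining frequencies are handled by \eqref{eq:str} with $a=r=p+2$. If $p\ge\frac43$, and both $\bv$ and $f$ have Fourier support in $B(0,CM)$, then H\"older's inequality gives
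\begin{equation}\label{eq:low}
\int_J\!\int_{\R^3}|\bv|^p|e^{-itL}f|^2\diff x\diff t\lesssim M^{\frac{3p}2-2s}\|\bv\|_{U(J)}^p\|f\|_{L^2}^2 .
\end{equation}

\begin{corollary}\label{cor:power}
Let $p>\frac43$ and $p\ge4(1-s)$. If $\bv$ has Fourier support in $B(0,2M)$, $M\ge1$, then
\[
\K(|\bv|^p;J)^{1/p}\lesssim M^{\frac32-\frac{2s}p}\|\bv\|_{U(J)} .
\]
\end{corollary}

\begin{proof}
For $p\le2$, split $\hat f$ at $|\xi|=2C_0M$ and use \eqref{eq:key} and \eqref{eq:low}. For $p>2$, use $\K(|\bv|^p;J)\le\|\bv\|_{L^p(J;L^\infty)}^p$ and \eqref{eq:str}.
\end{proof}

The exponent $\frac32-\frac{2s}p$ is smaller than $s$ exactly when $p<p_s$. By \eqref{eq:threshold}, this is compatible with $p\ge4(1-s)$ exactly when $s>s_*$.

\subsection{Hartree non-linearity}

\begin{lemma}\label{lem:hartree}
Let $1\le q\le\frac32$ and $0\le w_1\in L^q$. If $\bv$ has Fourier support in $B(0,2M)$, $M\ge1$, then
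\[
\K(w_1*|\bv|^2;J)\lesssim M^{\frac3q-2s}\|w_1\|_{L^q}\|\bv\|_{U(J)}^2 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=\|\bv\|_{U(J)}=1$. We have to bound $\int w_1B$, where
\[
B(y)=\int_J\!\int_{\R^3}|\bv(t,x-y)|^2|e^{-itL}f(x)|^2\diff x\diff t .
\]
Corollary \ref{cor:power} with $p=2$ gives $\|B\|_{L^\infty}\lesssim M^{3-2s}$. Young's inequality and \eqref{eq:str} give $\|B\|_{L^3}\le\|\bv\|_{L^2(J;L^6)}^2\lesssim M^{2-2s}$. Hence $\|B\|_{L^{q'}}\lesssim M^{3/q-2s}$.
\end{proof}

\subsection{External potential}\label{ss:ext}

The following is a classical argument of Kato smoothing theory, see \cite{KY}.

\begin{lemma}\label{lem:V}
Under \ref{A3} and \ref{A4}, we have $\K(|V|;J)\lesssim|J|^\delta$.
\end{lemma}

\begin{proof}
Let $A=|x|^{-2s}$ if $s<\frac34$, and let $0\le A\in L^{3/(2s)}$ if $s\ge\frac34$. Up to an additive constant, $|V|$ is bounded by $A^\vartheta*\mathfrak m$ or by $A^\vartheta$, for such an $A$ and some $\vartheta<1$. By \eqref{eq:Kprop}, it suffices to prove $\K(A;J)\lesssim1$.

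Hardy's or Sobolev's inequality gives $\|f\|_A\lesssim\|f\|_{H^s}$, which handles the frequencies $|\xi|\le2$. So let $\hat f\in\mathscr C_c^\infty(\{|\xi|>1\})$, and put $E_\varrho(x)=\int_{|\xi|=\varrho}e^{ix\cdot\xi}\hat f(\xi)\diff S(\xi)$. Then
\[
\int A|E_\varrho|^2\diff x\lesssim\varrho^{2s-1}\int_{|\xi|=\varrho}|\hat f|^2\diff S .
\]
By scaling it is enough to check this for $\varrho=1$. For $A=|x|^{-2s}$ it is dual to the trace theorem $\dot H^s(\R^3)\to L^2(S^2)$, valid for $\frac12<s<\frac32$. In the other case it follows from H\"older's inequality and the Stein-Tomas estimate $\|E_1\|_{L^r}\lesssim\|\hat f\|_{L^2(S^2)}$, valid for $r\ge4$ \cite{Stein}, with $r=2^*_s$.

Finally, Plancherel's theorem in $t$ gives
\[
\int_\R|e^{-itL}f(x)|^2\diff t=C\int_1^\infty|E_\varrho(x)|^2\frac{\diff\varrho}{\omega'(\varrho)},
\]
where $\omega'(\varrho)\sim\varrho^{2s-1}$ is the radial derivative. We multiply by $A$ and integrate in $x$.
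\end{proof}

\subsection{The case $s\ge1$}\label{ss:large}

\begin{lemma}\label{lem:large}
Let $1\le s<\frac32$ and $2\le\nu<2^*_s$. Then $\|e^{-itL}f\|_{L^2(J;L^\nu)}\lesssim|J|^\delta\|f\|_{L^2}$, with $\delta$ depending on $\nu$. Consequently, for $q>\frac3{2s}$,
\[
\K(W;J)\lesssim|J|^\delta\|W\|_{L^\infty(J;L^q+L^\infty)} .
\]
\end{lemma}

\begin{proof}
It suffices to bound the $L^a(J;L^\nu)$ norm for some $a>2$. This is trivial for $\nu=2$, and for $s=1$ it is the usual Strichartz estimate. Let $s>1$ and $\nu>2$. Take $\frac2a=\frac32-\frac3\nu$ if $\nu<6$, and take $a$ close to $2$ if $\nu\ge6$. In both cases the power of $N$ in \eqref{eq:str} is negative, so we can sum over $N$. The second claim follows from H\"older's inequality with $\nu=2q'$.
\end{proof}

\begin{remark}\label{rmk:abstract}
Let $s\ge1$ and $X=\ell^2(L^2\cap L^\nu)$, with $2\le\nu<2^*_s$. Suppose only that $\bg:X\to X'$ is Lipschitz on bounded subsets of $H^s$, as is the case in the class $\mathscr N_{s,\mathrm{loc}}$ of \cite{BFF}. Let $\bz$ be the difference of two weak solutions which agree at the left endpoint of $J$. Lemma \ref{lem:large}, its dual, and Lemma \ref{lem:U} give
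\[
\|\bz\|_{L^2(J;X)}\lesssim|J|^\delta\|\bz\|_{U(J)}\lesssim|J|^{2\delta}\|\bz\|_{L^2(J;X)} .
\]
So $\bz=0$ on short intervals, and weak solutions are unique in this whole class.
\end{remark}

\section{A priori estimates for weak solutions}\label{sec:apriori}

In this section and the next, $s\in(s_*,\frac32)$ and \ref{A1}--\ref{A4} hold. The estimates of Section \ref{sec:smoothing} involve $U$ norms, for which a weak solution has no useful bound at the outset. We obtain such bounds first on very short time intervals, and then on longer and longer ones.

\subsection{Control of the non-linearities}

By \eqref{eq:threshold} we can fix $p$ with
\[
\max\{\tfrac43,\,4(1-s),\,2\alpha_1,\dots,2\alpha_m\}<p<p_s,\qquad\text{and }p>2\text{ if }s>\tfrac34 .
\]
We also fix an even $w_1\ge0$ such that $|w|\le w_1+C$. It is a finite measure if $s>\frac34$. If $s\le\frac34$, it belongs to $L^{q_1}$ for some $q_1\in(\frac3{4s},\frac32)$. To $\bu\in H^s$ we attach the weight
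\[
W_{\bu}=1+|V|+|\bu|^p+w_1*|\bu|^2,
\]
which is a convex function of $\bu$. If $\|\bu\|_{L^2}\lesssim1$, then $\bg(\bu)=\Phi_{\bu}\bu$ with $|\Phi_{\bu}|\lesssim W_{\bu}$. Writing $F_j(\zeta)=|\zeta|^{2\alpha_j}\zeta$ for $\zeta\in\ell^2$, the real derivative of $\bg$ is
\[
\bg'(\bu)\bz=\sum_j\mu_jF_j'(\bu)\bz+(w*|\bu|^2+V)\bz+2\big(w*\operatorname{Re}\langle\bu,\bz\rangle_{\ell^2}\big)\bu .
\]

\begin{lemma}\label{lem:nl}
There are $q\in(\frac3{2s},3)$ and $\beta>0$ such that the following holds, with $s_0=\frac3{2q}<s$. If $\|\bu\|_{H^s}\lesssim1$, then
\begin{equation}\label{eq:Wsize}
\|W_{\bu}\|_{L^q+L^\infty}\lesssim1,\qquad\|\bff\|_{W_{\bu}}\lesssim\|\bff\|_{H^{s_0}},\qquad\|\bg(\bu)\|_{H^{-s_0}}\lesssim1 .
\end{equation}
If $\bu,\bv\in H^s$ have $L^2$ norms $O(1)$, and $W=W_{\bu}+W_{\bv}$, then for $\bz,\bff\in H^s$ and $0<\eta\le1$,
\begin{align}
|\langle\bg'(\bu)\bz,\bff\rangle|&\lesssim\|\bz\|_{W_{\bu}}\|\bff\|_{W_{\bu}},\label{eq:Dg}\\
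|\langle\bg(\bu)-\bg(\bv),\bff\rangle|&\lesssim\|\bu-\bv\|_W\|\bff\|_W,\label{eq:diff}\\
|\langle(\bg'(\bu+\eta\bv)-\bg'(\bu))\bz,\bff\rangle|&\lesssim\eta^\beta\|\bz\|_W\|\bff\|_W.\label{eq:DDg}
\end{align}
\end{lemma}

\begin{proof}
By Sobolev's inequality, $|\bu|^p\in L^{2^*_s/p}$ and $|\bu|^2\in L^{3/(3-2s)}$. By Young's inequality, $w_1*|\bu|^2\in L^r$, where $r=\frac3{3-2s}$ if $s>\frac34$, and $\frac1r=\frac1{q_1}-\frac{2s}3$ otherwise. Both $2^*_s/p$ and $r$ exceed $\frac3{2s}$. This proves the first bound in \eqref{eq:Wsize} for $q$ close to $\frac3{2s}$. The second follows from $H^{s_0}\subset L^2\cap L^{2q'}$, and the third from $|\langle\bg(\bu),\bff\rangle|\lesssim\|\bu\|_{W_{\bu}}\|\bff\|_{W_{\bu}}$.

Let $\beta=\min\{1,2\alpha_1,\dots,2\alpha_m\}$. The map $F_j'$ is homogeneous of degree $2\alpha_j$, and it is bounded and Lipschitz on the unit sphere. Hence, pointwise,
\[
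|F_j'(\bu)|\lesssim|\bu|^{2\alpha_j}\le W_{\bu},\qquad|F_j'(\bu+\eta\bv)-F_j'(\bu)|\lesssim\eta^\beta(|\bu|+|\bv|)^{2\alpha_j}\lesssim\eta^\beta W .
\]
The multiplication operator $w*|\bu|^2+V$ satisfies the same two bounds. For the last term of $\bg'$ we use that $|w|$ is even. For $f_1,\dots,f_4\ge0$, the Cauchy-Schwarz inequality then gives
\[
\int\big(|w|*(f_1f_2)\big)f_3f_4\le\Big(\int(|w|*f_1^2)f_4^2\Big)^{1/2}\Big(\int(|w|*f_3^2)f_2^2\Big)^{1/2}.
\]
We take $f_2=|\bz|$, $f_4=|\bff|$ and $f_1,f_3\in\{|\bu|,|\bv|\}$. This proves \eqref{eq:Dg} and \eqref{eq:DDg}. Integrating \eqref{eq:Dg} along the segment from $\bv$ to $\bu$ gives \eqref{eq:diff}.
\end{proof}

For time-dependent $\bv$, define the seminorms
\[
[\bv]_{N,J}=\begin{cases}\K_N(|\bv|^p;J)^{1/p}+\K_N(w_1*|\bv|^2;J)^{1/2}&\text{if }s\le\frac34,\\[2pt]\K_N(|\bv|^p;J)^{1/p}&\text{if }s>\frac34.\end{cases}
\]
If $s>\frac34$, then $|\bv|^2\le1+|\bv|^p$. So \eqref{eq:Kprop} and Lemmas \ref{lem:V} and \ref{lem:large} give, in all cases,
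\begin{equation}\label{eq:KW}
\K_N(W_{\bv};J)\lesssim|J|^\delta+[\bv]_{N,J}^p+\mathbf 1_{s\le3/4}\,[\bv]_{N,J}^2 .
\end{equation}
If $\bv$ has Fourier support in $B(0,2M)$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
[\bv]_{\infty,J}\lesssim|J|^\delta M^{3/2}\|\bv\|_{L^\infty(J;L^2)} .
\end{equation}

The goal of this section is the following statement.

\begin{prop}\label{prop:apriori}
Let $\bu$ be a weak solution on $[0,T]$, bounded by $R$ in $H^s$. For all $J\subset[0,T]$ and all dyadic $M$,
\[
\K(W_{\bu};J)\lesssim|J|^\delta,\qquad[P_M\bu]_{\infty,J}\lesssim M^{-\delta}.
\]
The constants depend on $\bu$ and $T$ only through $R$ and a lower bound for $T$.
\end{prop}

For $s\ge1$, the first bound follows from \eqref{eq:Wsize} and Lemma \ref{lem:large}. The same lemma gives $[P_M\bu]_{\infty,J}\lesssim\|P_M\bu\|_{L^\infty(J;L^r)}$ for $r<2^*_s$ close to $2^*_s$, and this is $O(M^{-\delta})$. In the rest of the section we assume $s_*<s<1$.

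\subsection{Frequency-localized bounds}

Fix $\eps>0$ such that
\[
3\eps\le s-s_0,\qquad3\eps\le s-\frac32+\frac{2s}p,\qquad\text{and}\quad3\eps\le2s-\frac3{2q_1}\ \text{ if }s\le\frac34 .
\]
From now on $\bu$ is as in Proposition \ref{prop:apriori}.

\begin{lemma}\label{lem:pieces}
If $\bv$ has Fourier support in $B(0,2M)$, then
\begin{equation}\label{eq:piece}
[\bv]_{\infty,J}\lesssim|J|^\delta M^{s-2\eps}\|\bv\|_{U(J)} .
\end{equation}
For all dyadic $N$ and all $J\subset[0,T]$,
\begin{equation}\label{eq:tail}
[P_{>N}\bu]_{N,J}\lesssim|J|^\delta .
\end{equation}
\end{lemma}

\begin{proof}
Corollary \ref{cor:power} and Lemma \ref{lem:hartree} give $[\bv]_{\infty,J}\lesssim M^{s-3\eps}\|\bv\|_{U(J)}$. A geometric mean with \eqref{eq:bern}, with a small weight on the latter, gives \eqref{eq:piece}.

By \eqref{eq:str} with $(a,r)=(2,6)$, we have $\K_N(W;J)\lesssim N^{2-2s}\|W\|_{L^\infty(J;L^{3/2})}$ for any $W$. Since $2<\frac{3p}2<2^*_s$, Sobolev's inequality gives
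\[
\big\||P_{>N}\bu|^p\big\|_{L^{3/2}}\lesssim N^{p(\frac32-s)-2}.
\]
If $s\le\frac34$, let $\frac1r=\frac53-\frac1{q_1}$, so that $2<2r<3<2^*_s$. Then
\[
\big\|w_1*|P_{>N}\bu|^2\big\|_{L^{3/2}}\lesssim\|P_{>N}\bu\|_{L^{2r}}^2\lesssim N^{\frac3{q_1}-2-2s}.
\]
Hence $[P_{>N}\bu]_{N,J}\lesssim N^{-3\eps}$, which proves \eqref{eq:tail} when $|J|\ge N^{-4s}$. When $|J|<N^{-4s}$, we use instead \eqref{eq:Wsize}, which gives $\K_N(W_{P_{>N}\bu};J)\lesssim|J|N^{2s}\le|J|^{1/2}$.
\end{proof}

For $0\le\gamma<2s$, we say that $\mathcal P(\gamma)$ \emph{holds} if, for some $\delta>0$, all dyadic $N$ and all $J\subset[0,T]$ with $|J|\le N^{-\gamma}$,
\begin{align}
\K_N(W_{\bu};J)&\lesssim|J|^\delta,\label{eq:Pa}\\
\|P_N\bg(\bu)\|_{L^2(J;L^2)}&\lesssim1\qquad\text{(required only if $s\le\tfrac34$)}.\label{eq:Pb}
\end{align}
By \eqref{eq:Wsize}, the left-hand sides are $O(|J|N^{2s_0})$ and $O(|J|^{1/2}N^{s_0})$. Hence $\mathcal P(2s_0+\eps)$ holds.

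To improve on this, we express $P_M\bu$ through a time increment of $\bu$. Unlike space translations, time translations preserve the equation. Let
\[
h=h_M=\tfrac1{10}\min\{1,T\}M^{-2s},\qquad A_M=(e^{-ihL}-1)^{-1}P_M .
\]
On the support of $P_M$ we have $1\lesssim h\omega\le\frac12$. For $0\le\tau\le h$, the symbol of $e^{-i\tau L}A_M$ is therefore a function of $\xi/M$ which stays in a bounded subset of $\mathscr C_c^\infty$. For $t\in[0,T/2]$, Duhamel's formula gives $P_M\bu=\bd_M+\be_M$, where
\[
\bd_M(t)=A_M\big(\bu(t+h)-\bu(t)\big),\qquad\be_M(t)=iA_M\int_0^he^{-i(h-\tau)L}\bg(\bu(t+\tau))\diff\tau .
\]

\begin{lemma}[The time increment]\label{lem:d}
Assume $\mathcal P(\gamma)$ with $0<\gamma<2s$. If $J\subset[0,T/2]$ and $|J|\le M^{-\gamma}$, then $\|\bd_M\|_{U(J)}\lesssim M^{-s}$.
\end{lemma}

\begin{proof}
Let $\bz=\bu(\cdot+h)-\bu$, $W=W_{\bu}+W_{\bu(\cdot+h)}$ and $b(t)=\|\bz(t)\|_{W(t)}$. By \eqref{eq:Wsize} and the equation, $b\lesssim1$ and $\|\bz\|_{H^{-s}}\lesssim h$. Since $\|\bz\|_{H^s}\lesssim1$, we have at all times
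\[
\|\bz\|_{L^2}\lesssim h^{1/2}\le M^{-s},\qquad\|P_N\bz\|_{L^2}\lesssim N^{-s}.
\]
By \eqref{eq:diff} and \eqref{eq:Pa}, Lemma \ref{lem:duhamel} applies to $\bz$ at frequency $N$ on every interval of length at most $N^{-\gamma}$. With $\Pi=P_{\le M}$ or $\Pi=P_M$, it gives
\begin{equation}\label{eq:d1}
\|W^{1/2}\Pi\bz\|_{L^2(J;L^2)}\lesssim\|\Pi\bz\|_{U(J)}\lesssim M^{-s}+M^{-\gamma\delta/2}\|b\|_{L^2(J)} .
\end{equation}
For $N>M$, divide $J$ into $O((N/M)^\gamma)$ intervals of length at most $N^{-\gamma}$. We apply the lemma with $\Pi=P_N$ on each of them and add the squares:
\[
\|W^{1/2}P_N\bz\|_{L^2(J;L^2)}\lesssim(N/M)^{\gamma/2}N^{-s}+N^{-\gamma\delta/2}\|b\|_{L^2(J)} .
\]
Since $0<\gamma<2s$, both terms are summable over $N>M$. Together with \eqref{eq:d1}, this gives
\[
\|b\|_{L^2(J)}\lesssim M^{-s}+M^{-\gamma\delta/2}\|b\|_{L^2(J)} .
\]
For large $M$ we absorb the last term and obtain $\|b\|_{L^2(J)}\lesssim M^{-s}$. For the remaining $M$ this bound follows from $b\lesssim1$. Now \eqref{eq:d1} gives $\|\bd_M\|_{U(J)}\lesssim\|P_M\bz\|_{U(J)}\lesssim M^{-s}$.
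\end{proof}

\begin{lemma}[The remainder]\label{lem:e}
Let $J\subset[0,T/2]$.
\begin{enumerate}[label=\roman*)]
\item If $s\le\frac34$, $\mathcal P(\gamma)$ holds and $|J|\le M^{-\gamma}$, then $\|\be_M\|_{U(J)}\lesssim M^{-s}$.
\item If $s>\frac34$, then for all $1\le N\le\infty$,
\[
[\be_M]_{N,J}\lesssim M^{-3\eps}\sup_{0\le\tau\le h}\K_N(W_{\bu};J+\tau)^{1/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $b(t)=\|P_M\bg(\bu(t))\|_{L^2}$. We have
\[
e^{itL}\be_M(t)=ie^{-ihL}A_M\int_t^{t+h}e^{it'L}\bg(\bu(t'))\diff t' .
\]
The $L^2$ norm of this function is $O(h^{1/2}\|b\|_{L^2(t,t+h)})$, and that of its time derivative is $O(b(t)+b(t+h))$. Cover $J$ by consecutive intervals $[t_k,t_k+h]$, starting at its left endpoint. Lemma \ref{lem:U} with $\vartheta=\frac12$ bounds the $U$ norm of $\be_M$ on $J\cap[t_k,t_k+h]$ by $Ch^{1/2}\|b\|_{L^2(t_k,t_k+2h)}$. By \eqref{eq:glue}, \eqref{eq:Pb} and $h\le M^{-\gamma}$,
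\[
\|\be_M\|_{U(J)}\lesssim h^{1/2}\|b\|_{L^2(J+[0,2h])}\lesssim M^{-s}.
\]

ii) The kernel of $A_Me^{-i(h-\tau)L}$ is bounded by a multiple of $k_M(x)=M^3\langle Mx\rangle^{-4}$. By the Cauchy-Schwarz inequality and \eqref{eq:Wsize},
\[
(k_M*|\bg(\bu)|)^2\lesssim(k_M*W_{\bu})\,M^3\|\bu\|_{W_{\bu}}^2\lesssim M^3\,k_M*W_{\bu} .
\]
Therefore $|\be_M|^2\lesssim M^{3-4s}\,\overline W$, where $\overline W(t)=\frac1h\int_0^hk_M*W_{\bu(t+\tau)}\diff\tau$. By \eqref{eq:Wsize} we also have $\overline W\lesssim M^{3/q}\le M^{2s}$. Since $p>2$,
\[
|\be_M|^p\lesssim M^{(3-4s)\frac p2+2s(\frac p2-1)}\,\overline W=M^{p(\frac32-s)-2s}\,\overline W\le M^{-3\eps p}\,\overline W .
\]
Up to a constant, $\overline W$ is an average of space-time translates of $W_{\bu}$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

Assume $\mathcal P(\gamma)$ with $0<\gamma\le2s_0+\eps$, and let $\gamma'=\max\{\gamma-\eps,0\}\le2s_0$. We prove $\mathcal P(\gamma')$.

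The map $\bu(t)\mapsto\overline{\bu(T-t)}$ preserves the equation and the properties $\mathcal P$, and it exchanges the two halves of $[0,T]$. By subadditivity in $J$, it is enough to estimate intervals $J\subset[0,T/2]$. An interval of length at most $M^{-\gamma'}$ is a union of $O(M^\eps)$ intervals of length at most $M^{-\gamma}$. So Lemmas \ref{lem:d} and \ref{lem:e} and \eqref{eq:glue} give, for $|J|\le M^{-\gamma'}$,
\begin{equation}\label{eq:loss}
\|\bd_M\|_{U(J)}\lesssim M^{\eps-s},\qquad\text{and}\qquad\|P_M\bu\|_{U(J)}\lesssim M^{\eps-s}\ \text{ if }s\le\tfrac34 .
\end{equation}

\emph{The case $s\le\frac34$.} Let $|J|\le N^{-\gamma'}$. Then \eqref{eq:loss} applies to every $M\le N$, and Lemma \ref{lem:pieces} gives
\[
[\bu]_{N,J}\le\sum_{M\le N}[P_M\bu]_{\infty,J}+[P_{>N}\bu]_{N,J}\lesssim|J|^\delta\Big(\sum_MM^{-\eps}+1\Big).
\]
By \eqref{eq:KW}, this proves \eqref{eq:Pa} for $\gamma'$.

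To prove \eqref{eq:Pb}, write $\bg(\bu)=\sum_M\Phi_{\bu}P_M\bu$. Here $2<q<3$, so the exponent $r$ defined by $\frac1r=\frac12-\frac1q$ lies in $(6,\infty)$. For $M\le N$, we use \eqref{eq:Wsize}, \eqref{eq:str} and \eqref{eq:loss}:
\[
\|\Phi_{\bu}P_M\bu\|_{L^2(J;L^2)}\lesssim\|P_M\bu\|_{L^2(J;L^r\cap L^2)}\lesssim M^{2s_0-2s+\eps}+M^{-s}.
\]
This is summable in $M$. For $M>N$, we use the bound $\|P_N(\Phi_{\bu}\bff)\|_{L^2}\lesssim N^{s_0}\|\bff\|_{W_{\bu}}$, which follows from \eqref{eq:Wsize} by duality. Divide $J$ into $O((M/N)^{\gamma'})$ intervals of length at most $M^{-\gamma'}$. On each of them we apply \eqref{eq:Pa} for $\gamma'$, transference and \eqref{eq:loss}. This gives
\[
\|P_N(\Phi_{\bu}P_M\bu)\|_{L^2(J;L^2)}\lesssim N^{s_0}(M/N)^{\gamma'/2}M^{\eps-s}\le M^{s_0-s+\eps},
\]
which is also summable. Thus $\mathcal P(\gamma')$ holds.

\emph{The case $s>\frac34$.} Fix a dyadic $N$ and $\ell\le N^{-\gamma'}$. Let $\kappa$ be the supremum of $\K_N(W_{\bu};J)$ over all $J\subset[0,T]$ with $|J|\le\ell$. It is finite by \eqref{eq:Wsize}. For a dyadic $M_0$, we write, on $[0,T/2]$,
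\[
\bu=P_{\le\min\{M_0,N\}}\bu+\sum_{M_0<M\le N}(\bd_M+\be_M)+P_{>N}\bu .
\]
By \eqref{eq:bern}, \eqref{eq:loss}, Lemma \ref{lem:pieces} and Lemma \ref{lem:e} ii),
\[
[\bu]_{N,J}\lesssim M_0^{3/2}\ell^\delta+M_0^{-3\eps}\kappa^{1/p}\qquad\text{for }|J|\le\ell .
\]
The same bound holds on the second half of $[0,T]$, with the same $\kappa$. By \eqref{eq:KW},
\[
\kappa\lesssim M_0^{3p/2}\ell^\delta+M_0^{-3\eps p}\kappa .
\]
We choose $M_0$ large, independently of $N$ and $\ell$, and obtain $\kappa\lesssim\ell^\delta$. Thus $\mathcal P(\gamma')$ holds.

\emph{Conclusion.} Starting from $\gamma=2s_0+\eps$, we reach $\mathcal P(0)$ in finitely many steps. Letting $N\to\infty$ in \eqref{eq:Pa} gives $\K(W_{\bu};J)\lesssim|J|^\delta$. In the last step, \eqref{eq:loss} holds for all $|J|\le1$. Combining it with \eqref{eq:piece}, and with Lemma \ref{lem:e} ii) if $s>\frac34$, gives $[P_M\bu]_{\infty,J}\lesssim M^{-\eps}$. \qed

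\section{Well-posedness}\label{sec:wp}

With Proposition \ref{prop:apriori} available, differences of solutions can be estimated as solutions of a linear equation.

\subsection{Stability and uniqueness}

\begin{lemma}\label{lem:linear}
Assume that $\K(W;J)\lesssim|J|^\delta$ for $J\subset[0,T]$. Let $\bz\in\mathscr C([0,T];L^2)$ solve $(i\partial_t-L)\bz=\bG$ with $\bG\in L^1(0,T;H^{-s})$. Suppose that $W^{1/2}\bz\in L^2(0,T;L^2)$ and that
\[
|\langle\bG(t),\bff\rangle|\lesssim\big(\|\bz(t)\|_{W(t)}+b(t)\big)\|\bff\|_{W(t)}\qquad\text{for all }\bff\in H^s.
\]
Then
\[
\|\bz\|_{L^\infty(0,T;L^2)}+\|W^{1/2}\bz\|_{L^2(0,T;L^2)}\lesssim e^{CT}\big(\|\bz(0)\|_{L^2}+\|b\|_{L^2(0,T)}\big).
\]
\end{lemma}

\begin{proof}
On $J=[t_0,t_1]$, Lemma \ref{lem:duhamel} with $\Pi=1$ gives
\[
\|\bz\|_{L^\infty(J;L^2)}+\|W^{1/2}\bz\|_{L^2(J;L^2)}\lesssim\|\bz(t_0)\|_{L^2}+|J|^{\delta/2}\big(\|W^{1/2}\bz\|_{L^2(J;L^2)}+\|b\|_{L^2(J)}\big).
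\]
If $|J|$ is smaller than a fixed constant, the weighted norm on the right can be absorbed. We then iterate over consecutive intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $h_0=\min\{1,T(R)/2\}$. By Theorem \ref{thm:BFF} we can continue $\bu$ and $\bv$ to weak solutions on $[0,T+h_0]$, bounded by $2R$. Proposition \ref{prop:apriori} applies on this interval, with constants independent of $T$. Then \eqref{eq:diff} and Lemma \ref{lem:linear}, with $W=W_{\bu}+W_{\bv}$ and $b=0$, give \eqref{eq:lip} on $[0,T+h_0]$.

We turn to \eqref{eq:holder}. Let $d=\min\{1,\|\bu-\bv\|_{L^\infty(0,T+h_0;L^2)}\}$, which we may assume is positive. By \eqref{eq:bern} and Proposition \ref{prop:apriori}, for all dyadic $M$,
\[
[\bu-\bv]_{\infty,J}\lesssim M^{3/2}d+M^{-\delta}\qquad\text{and}\qquad[\bu-\bv]_{\infty,J}\lesssim|J|^\delta .
\]
We optimize in $M$ and take a geometric mean. This gives $[\bu-\bv]_{\infty,J}\lesssim\eta|J|^\delta$, where $\eta=d^\vartheta$ for a fixed $\vartheta\in(0,1)$. Hence $\by=(\bu-\bv)/\eta$ is bounded in $L^2$, and $\K(W_{\by};J)\lesssim|J|^\delta$ by \eqref{eq:KW}.

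For $0<h\le h_0$, write $\Delta_h\bu=\bu(\cdot+h)-\bu$ and $\bu_\lambda=\bu+\lambda\Delta_h\bu$, and likewise for $\bv$ and $\by$. Then $\bu_\lambda=\bv_\lambda+\eta\by_\lambda$. On $[0,T]$, the function $\bz=\Delta_h(\bu-\bv)$ satisfies
\[
(i\partial_t-L)\bz=\int_0^1\Big(\bg'(\bu_\lambda)\bz+\big(\bg'(\bv_\lambda+\eta\by_\lambda)-\bg'(\bv_\lambda)\big)\Delta_h\bv\Big)\diff\lambda .
\]
Let $W$ be the sum of $W_{\bu}$, $W_{\bv}$, $W_{\by}$ and their time translates by $h$. By convexity, it dominates the weights of $\bu_\lambda$, $\bv_\lambda$ and $\by_\lambda$. Lemma \ref{lem:linear} and \eqref{eq:diff} give
\[
\|W^{1/2}\Delta_h\bv\|_{L^2(0,T;L^2)}\lesssim e^{CT}\|\Delta_h\bv(0)\|_{L^2}.
\]
By \eqref{eq:Dg} and \eqref{eq:DDg}, the lemma also applies to $\bz$, with $b=\eta^\beta\|\Delta_h\bv\|_W$. For $t\in[0,T]$ we obtain
\begin{equation}\label{eq:second}
\|\Delta_h(\bu-\bv)(t)\|_{L^2}\lesssim e^{CT}\big(\|\Delta_h(\bu-\bv)(0)\|_{L^2}+\eta^\beta\|\Delta_h\bv(0)\|_{L^2}\big).
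\end{equation}

It remains to convert time increments into $H^s$ norms. Since $\omega\ge1$, Plancherel's theorem gives
\[
\int_0^{h_0}\|(e^{-ihL}-1)\bff\|_{L^2}^2\frac{\diff h}{h^2}\sim\|\bff\|_{H^s}^2 .
\]
Let $\bff(t)$ be either $\bu(t)-\bv(t)$ or $\bv(t)$. Duhamel's formula, \eqref{eq:dual}, \eqref{eq:diff} and \eqref{eq:Wsize} give
\[
\|\Delta_h\bff(t)-(e^{-ihL}-1)\bff(t)\|_{L^2}\lesssim h^{\frac{1+\delta}2}\|\bff\|_{L^\infty(0,T+h_0;H^{s_0})},
\]
and the right-hand side belongs to $L^2((0,h_0);h^{-2}\diff h)$. By interpolation, $\|\bu-\bv\|_{H^{s_0}}\lesssim d^{1-s_0/s}$. Taking the $L^2(h^{-2}\diff h)$ norm of \eqref{eq:second}, we conclude that
\[
\|\bu(t)-\bv(t)\|_{H^s}\lesssim e^{CT}\big(\|\bu(0)-\bv(0)\|_{H^s}+d^{1-s_0/s}+d^{\vartheta\beta}\big).
\]
Together with \eqref{eq:lip}, this proves \eqref{eq:holder}.
\end{proof}

\subsection{Maximal and global solutions}

The passage from uniqueness to conservation laws is classical, see \cite[Section 3.3]{Cazenave} and \cite{BFF}.

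\begin{proof}[Proof of Theorem \ref{thm:wp}]
By \eqref{eq:lip} and time reversal, weak solutions are unique. The solutions of Theorem \ref{thm:BFF} can therefore be glued into a maximal one, which conserves each $\|\psi_k\|_{L^2}$. The existence time depends only on the $H^s$ norm, so i) and iii) follow.

By \eqref{eq:Wsize}, we have $|\mathscr G(\bu)-\mathscr G(\bv)|\lesssim\|\bu-\bv\|_{H^{s_0}}$ on bounded subsets of $H^s$. Thus $\mathscr G(\bpsi(t))$ is continuous in $t$. By weak lower semicontinuity, the energy inequality of Theorem \ref{thm:BFF} then holds at every time. Given two nearby times, uniqueness allows us to use either one as the initial time. Hence the energy is locally constant, which proves ii).

It follows that $\|\bpsi(t)\|_{H^s}$ is continuous. With weak continuity, this gives $\bpsi\in\mathscr C(I_{\max};H^s)$. The equation and \eqref{eq:diff} then give $\bpsi\in\mathscr C^1(I_{\max};H^{-s})$.

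For iv), let $R=2+\sup_I\|\bpsi\|_{H^s}$, and let $\bpsi'$ be the solution with a datum close to $\bphi$. As long as $\|\bpsi'\|_{H^s}\le R$ and $t\in I$, estimate \eqref{eq:holder} gives $\|\bpsi'\|_{H^s}\le R-1$. By continuity and iii), $\bpsi'$ exists on all of $I$, and \eqref{eq:holder} applies there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Theorem \ref{thm:BFF} provides a weak solution on $\R$, so $I_{\max}=\R$ by i). The Coulomb example satisfies \ref{A1}--\ref{A5} because $s>\frac12$. Indeed, we then have $1<2s$ and $\frac13<\frac{2s}3$, and $|x|^{-1}\in L^q+L^\infty$ for all $q\in[1,3)$.
\end{proof}

\section{The $0<s<s_*$ case}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by two constructions, according to the position of $s$ relative to $\frac35$. In this section $p=2\alpha<p_s$ and $0<T\le1$. The parameter $N$ is large and dyadic, and $c=\partial_1\omega(Ne_1)\sim N^{2s-1}$.

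\subsection{Two orbitals, for $\frac35\le s<s_*$}

Set
\[
p_*=4(1-s),\qquad\sigma=\frac32-\frac{2s}{p_*}=\frac{3-4s}{2(1-s)},\qquad M=N^{1-s}.
\]
In this range,
\[
\tfrac43\le p_s<p_*<2,\qquad s<\sigma<1,\qquad M^\sigma=N^{\frac32-2s}\le N^s,\qquad c\,M^{-2}\sim M^{-2\sigma}.
\]
Implicit constants below are independent of $N$, of $T$ and of the small parameter $\eps$ introduced in Step 3.

\emph{Step 1: two free waves.} We construct a wave packet $\phi_1$ of frequency $N$, and a wave $\phi_0$ which is small in $H^s$ but bounded below along the whole path of the packet. Let
\[
\Sigma=\big\{|\xi|\le M/2\ :\ |\omega(\xi)-c\xi_1|\le\tfrac12\big\},\qquad\hat f_0=|\Sigma|^{-1}\mathbf 1_\Sigma .
\]
Fix $|\xi'|\le M/4$. Since $c\gg M^{2s-1}$, the function $c\xi_1-\omega(\xi)$ is at most $-1$ at $\xi_1=0$ and at least $1$ at $\xi_1=M/4$, and its derivative in between is at most $2c$. Thus $|\Sigma|\gtrsim M^2/c$, and
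\begin{equation}\label{eq:f0}
\|f_0\|_{L^2}\lesssim M^{-\sigma},\qquad\|f_0\|_{H^s}\lesssim M^{s-\sigma}\xrightarrow[N\to\infty]{}0 .
\end{equation}
Let $\hat f_1$ be the positive multiple of $\mathbf 1_{B(Ne_1,c_1M)}$ with $\|f_1\|_{L^2}=N^{-s}$, where $c_1>0$ is a small constant. Put $\phi_j=e^{-itL}f_j$.

Suppose that $0\le t\le1$ and $|x-cte_1|\le1/M$. The phase
\[
x\cdot\xi-t\omega(\xi)=(x-cte_1)\cdot\xi-t(\omega(\xi)-c\xi_1)
\]
is at most $1$ in modulus on $\Sigma$. On $B(Ne_1,c_1M)$ it differs from its value at the centre by at most $c_1+Cc_1^2M^2N^{2s-2}\le1$. At such points we therefore have $|\phi_0|\gtrsim1$ and $|\phi_1|\gtrsim N^{-s}M^{3/2}$. Hence
\begin{equation}\label{eq:overlap}
\int_0^T\!\!\int_{\R^3}|\phi_0|^p|\phi_1|^2\diff x\diff t\gtrsim TN^{-2s}.
\end{equation}

\emph{Step 2: a norm adapted to these waves.} Write $U=U([0,T])$. For $\bpsi=(\psi_0,\psi_1)$ and $y\in\R^3$, let
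\[
\tau_y\bpsi=\big(\psi_0(\cdot+y),\,e^{-iNy_1}\psi_1(\cdot+y)\big).
\]
The map $\tau_y$ commutes with $L$ and with $\bg$. Define
\[
\|\bpsi\|_Z=M^\sigma\|\psi_0\|_U+N^s\|\psi_1\|_U+M^{\sigma-1}\sup_{y\ne0}|y|^{-1}\|\tau_y\bpsi-\bpsi\|_U .
\]
Closed balls of $Z$ are closed in $U$. The functions $(\phi_0,0)$ and $(0,\phi_1)$ have $Z$ norm $O(1)$.

\begin{lemma}\label{lem:Z}
For all $J\subset[0,T]$,
\[
\|\bpsi\|_{L^\infty(0,T;H^s)}\lesssim\|\bpsi\|_Z,\qquad\K(|\bpsi|^p;J)\lesssim|J|^{1-p/p_s}\|\bpsi\|_Z^p .
\]
\end{lemma}

\begin{proof}
Let $\|\bpsi\|_Z=1$. For dyadic $K$, put $\psi_{0,K}=P_K\psi_0$ and $\psi_{1,K}=e^{iNx_1}P_K(e^{-iNx_1}\psi_1)$. For $K\ge2$ the kernel of $P_K$ has mean zero, so these functions are integrals of the components of $\tau_y\bpsi-\bpsi$ against that kernel. Using also $M^\sigma\le N^s$ and $0<\sigma<1$, we get
\begin{equation}\label{eq:besov}
\|\psi_{j,K}\|_U\lesssim M^{-\sigma}\min\{1,M/K\},\qquad\sum_KK^\sigma\|\psi_{j,K}\|_U\lesssim1 .
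\end{equation}
Let $v=\sum_{K\le N}\psi_{1,K}$. It has Fourier support in $B(0,3N)$, and $\|v\|_U\lesssim N^{-s}$. Each of the other pieces $\psi_{j,K}$ has Fourier support in $B(0,3K)$. Since $s<\sigma$, the $H^s$ bound follows.

Corollary \ref{cor:power} with exponent $p_*$, together with \eqref{eq:besov}, gives
\[
\K(|\psi_0|^{p_*};J)+\K(|\psi_1-v|^{p_*};J)\lesssim1 .
\]
To treat $v$, let $\|f\|_{L^2}\le1$, and split $f=f_{\mathrm{lo}}+f_{\mathrm{hi}}$ at $|\xi|=3C_0N$. For $K\le N$, Proposition \ref{prop:key} with exponent $p_*$ and the ball $B(Ne_1,2K)$ applies to $\psi_{1,K}$ and $f_{\mathrm{hi}}$. Summing with \eqref{eq:besov}, we get
\[
\iint|v|^{p_*}|e^{-itL}f_{\mathrm{hi}}|^2\lesssim1 .
\]
By \eqref{eq:low} with exponent $p_s\ge\frac43$,
\[
\iint|v|^{p_s}|e^{-itL}f_{\mathrm{lo}}|^2\lesssim N^{p_s(\frac32-s)-2s}=1 .
\]
In each of these bounds we lower the exponent to $p$ by H\"older's inequality, as in \eqref{eq:Kprop}. This gains at least a factor $|J|^{1-p/p_s}$.
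\end{proof}

\emph{Step 3: the solutions.} Let $\mathcal D(\bpsi)(t)=-i\int_0^te^{-i(t-\tau)L}\bg(\bpsi(\tau))\diff\tau$. We have the pointwise bounds
\[
|g_j(\bpsi)|\lesssim|\bpsi|^p|\psi_j|,\qquad|\bg(\bpsi)-\bg(\bpsi')|\lesssim(|\bpsi|^p+|\bpsi'|^p)|\bpsi-\bpsi'|,
\]
and we use the second one also with $\bpsi'=\tau_y\bpsi$. Lemmas \ref{lem:duhamel} and \ref{lem:Z}, with transference, give
\begin{gather*}
\|\mathcal D(\bpsi)_j\|_U\lesssim\|\bpsi\|_Z^p\|\psi_j\|_U,\qquad\|\mathcal D(\bpsi)\|_Z\lesssim\|\bpsi\|_Z^{1+p},\\
\|\mathcal D(\bpsi)-\mathcal D(\bpsi')\|_U\lesssim(\|\bpsi\|_Z+\|\bpsi'\|_Z)^p\|\bpsi-\bpsi'\|_U .
\end{gather*}
Let $\eps>0$ be small. We apply the contraction principle in a ball of $Z$, with the metric of $U$. It yields solutions $\bpsi$ and $\bpsi'$ on $[0,T]$ with
\[
\bpsi(0)=(\eps f_0,\eps^2f_1),\quad\|\bpsi\|_Z\lesssim\eps,\qquad\bpsi'(0)=(0,\eps^2f_1),\quad\|\bpsi'\|_Z\lesssim\eps^2 .
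\]
By Lemma \ref{lem:Z} they are weak solutions, bounded by $R$ in $H^s$. The estimates for $\mathcal D$ also give
\begin{gather}
\|\psi_1-\eps^2\phi_1\|_U\lesssim\eps^{2+p}N^{-s},\qquad\|\psi_1'-\eps^2\phi_1\|_U\lesssim\eps^{2+2p}N^{-s},\label{eq:err1}\\
\|\bpsi-(\eps\phi_0,0)\|_Z\lesssim\eps^{1+p}+\eps^2 .\label{eq:err2}
\end{gather}

\emph{Step 4: separation.} By Duhamel's formula, \eqref{eq:err1} and Lemma \ref{lem:Z},
\[
\langle\phi_1(T),\psi_1(T)-\psi_1'(T)\rangle=-i\mu\eps^2\int_0^T\!\!\int_{\R^3}|\bpsi|^p|\phi_1|^2\diff x\diff t+O(\eps^{2+2p}N^{-2s}).
\]
We have $|\eps\phi_0|^p\lesssim|\bpsi|^p+|\bpsi-(\eps\phi_0,0)|^p$. By \eqref{eq:overlap}, \eqref{eq:err2} and Lemma \ref{lem:Z}, the double integral is therefore at least
\[
\big(C^{-1}T\eps^p-C(\eps^{1+p}+\eps^2)^p\big)N^{-2s}.
\]
Fix $\eps$ small in terms of $T$ and $R$. Since $\|\phi_1(T)\|_{H^{-s}}\lesssim N^{-2s}$, we conclude that
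\[
\|\bpsi(T)-\bpsi'(T)\|_{H^s}\gtrsim T\eps^{2+p}
\]
for all large $N$. By \eqref{eq:f0}, the distance between the data tends to $0$ as $N\to\infty$. This proves Theorem \ref{thm:sharp} for $\frac35\le s<s_*$.

\subsection{One orbital, for $0<s<\frac35$}

Fix $r>0$ small in terms of $R$, and let $T<T(R/2)$. Let $\lambda$ be large, and set
\[
\lambda'=(\lambda^p+1)^{1/p}\le2\lambda,\qquad M=(\lambda N^s/r)^{2/3}.
\]
We first let $N\to\infty$ with $\lambda$ fixed. Then $N^sM^{-3/2}=r/\lambda$, and $M^2N^{2s-2}\to0$ because $s<\frac35$. In particular $M/N\to0$. The substitution
\[
\psi(t,x)=e^{i(Nx_1-t\omega(Ne_1))}\chi\big(t,M(x-cte_1)\big)
\]
turns the equation into $i\partial_t\chi=\Omega_N(D)\chi+\mu|\chi|^p\chi$, where
\[
\Omega_N(\eta)=\omega(Ne_1+M\eta)-\omega(Ne_1)-cM\eta_1,\qquad|\Omega_N(\eta)|\lesssim M^2N^{2s-2}|\eta|^2 .
\]
The last bound follows from Taylor's formula if $M|\eta|\le N/2$, and by estimating each term separately otherwise.

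Let $G(y)=e^{-|y|^2}$ and $a\in\{\lambda,\lambda'\}$. The Schwartz function $\chi_a^\infty(t)=aGe^{-i\mu ta^pG^p}$ solves the equation with $\Omega_N$ replaced by $0$. We claim that for large $N$ there is a weak solution $\psi_a$ on $[0,T]$, bounded by $R$ in $H^s$, such that
\begin{equation}\label{eq:ode}
\chi_a(0)=aG,\qquad\sup_{0\le t\le T}\|\chi_a(t)-\chi_a^\infty(t)\|_{L^2}\xrightarrow[N\to\infty]{}0 .
\end{equation}
For any weak solution, put $z=\chi_a-\chi_a^\infty$. The $L^2$ energy identity, computed in the original variables, gives
\begin{equation}\label{eq:gron}
\frac12\frac{\diff}{\diff t}\|z\|_{L^2}^2\le\|\Omega_N(D)\chi_a^\infty\|_{L^2}\|z\|_{L^2}+|\mu|\int\big||\chi_a|^p-|\chi_a^\infty|^p\big|\,|\chi_a^\infty|\,|z|\diff y .
\end{equation}
Here $\|\Omega_N(D)\chi_a^\infty\|_{L^2}\to0$, uniformly on $[0,T]$.

Suppose that $p\le1$. The datum has $H^s$ norm $O(r)\le R/2$, so we may take the solution of Theorem \ref{thm:BFF}. Its other orbitals vanish by conservation of mass. Since $|x^p-1|\le|x-1|$ for $x\ge0$, the integrand in \eqref{eq:gron} is at most $a^p|z|^2$. Gronwall's lemma gives \eqref{eq:ode}.

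Suppose that $p>1$. Then $\||\chi|^p\chi\|_{H^2}\lesssim\|\chi\|_{L^\infty}^p\|\chi\|_{H^2}$. A contraction in the $L^2$ metric on a ball of $L^\infty_tH^2$ gives an $H^2$ solution, which persists as long as it is bounded. While $\|\chi_a\|_{L^\infty}\le2a$, Gronwall's lemma gives $\|\chi_a\|_{H^2}\le C(\lambda)$, and \eqref{eq:gron} gives $\|z\|_{L^2}=o(1)$. By interpolation, $\|z\|_{L^\infty}=o(1)$. A continuity argument now proves existence on $[0,T]$, and \eqref{eq:ode}. Moreover, for large $N$,
\[
\|\psi_a\|_{H^s}\lesssim\frac r\lambda\big(\|\chi_a\|_{L^2}+(M/N)^s\|\chi_a\|_{H^2}\big)\lesssim r .
\]
This proves the claim.

By Plancherel's theorem, \eqref{eq:ode} and Fatou's lemma,
\begin{align*}
\lim_{N\to\infty}\|\psi_\lambda(0)-\psi_{\lambda'}(0)\|_{H^s}&=r\Big(\frac{\lambda'}\lambda-1\Big)\|G\|_{L^2},\\
\liminf_{N\to\infty}\|\psi_\lambda(T)-\psi_{\lambda'}(T)\|_{H^s}&\ge r\Big\|G-\frac{\lambda'}\lambda Ge^{-i\mu TG^p}\Big\|_{L^2}.
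\end{align*}
As $\lambda\to\infty$, the first right-hand side tends to $0$, and the second tends to $r\|G(1-e^{-i\mu TG^p})\|_{L^2}>0$. Choosing $\lambda_n\to\infty$, and then $N_n$ large enough, completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
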